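# A short proof that there is a continuum of orbits of 2-filling rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Rasmussen proved that the plane minus a Cantor set carries a continuum of mapping class group orbits of 2-filling rays. We give a direct proof. The rays are written down explicitly, and the only dynamical input is that an irrational rotation has dense orbits. The same construction gives cliques of every finite size.

## 1. Introduction

Let $S$ be the plane minus a Cantor set, with a complete hyperbolic metric of the first kind, and let $p=\infty$ be its cusp. A *ray* is a simple complete geodesic issuing from $p$. It is a *loop* if it returns to $p$, *short* if it converges to a point of the Cantor set, and *long* otherwise. A long ray is *2-filling* if it crosses every loop and every short ray, but is disjoint from a long ray that is disjoint from a loop.

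A homeomorphism between two such surfaces induces an equivariant homeomorphism of their circles at infinity (cf. [BW, Lemma 2.6.1]). So the choice of metric is immaterial, and the mapping class group acts on rays, preserving crossings.

**Known results.** Bavard and Walker [BW] asked whether 2-filling rays exist. Chen and Rasmussen proved that there are uncountably many orbits of them, in fact a continuum [CR1, Theorems 1.1 and 6.1]. Their proof [CR1, §§4–6] has three stages.

1. They use surgery to put loops converging to a long ray $\tau$ in a normal form.
2. They build 2-filling rays disjoint from $\tau$ as limits of recursively defined loops. Simplicity, disjointness and order are controlled by a simultaneous induction.
3. They construct a continuum of inequivalent laminations and realize each as the limit set of a suitable $\tau$.

A second construction [CR1, §§8–12] gives an example using an infinite train track and a generalized pseudo-Anosov map. Later they constructed infinite cliques of 2-filling rays, by renormalizing a skew product over an irrational rotation [CR2]. I know of no proof of the orbit count other than the one in [CR1].

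**What is new.** We give a short proof of the following statement.

**Theorem 1.** *Let $n\ge1$. There is a long ray $\tau$, disjoint from a loop, and for each $t>0$ outside a countable set there are long rays $\gamma_1^t,\dots,\gamma_n^t$, with the following properties.*

1. *The rays $\gamma_1^t,\dots,\gamma_n^t,\tau$ are distinct and pairwise disjoint, and each $\gamma_i^t$ crosses every ray not on this list. In particular each $\gamma_i^t$ is 2-filling.*
2. *Each mapping class group orbit contains $\gamma_1^t$ for only countably many $t$.*

*Hence there are exactly $2^{\aleph_0}$ orbits of 2-filling rays.*

The case $n=1$ already gives the main theorem of [CR1], and the reader may take $n=1$ throughout. Theorem 1 is slightly stronger than that result: one ray $\tau$ serves for all the orbits, whereas [CR1] tells orbits apart by varying $\tau$.

Two observations replace the three stages above.

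- Our rays make excursions along a spiral, and the depth of an excursion does not affect where it comes back. We can therefore use unbounded depths while keeping an ordinary rotation as the return map.
- There are only countably many loops. The patterns in which a ray crosses pairs of loops thus form a countable invariant of its orbit, and changing the depths changes the pattern.

Sections 2–4 contain the whole proof. Section 5 is a supplement showing that $\tau$ can be prescribed, which recovers [CR1, Theorem 5.1] as well. No result of [CR1] or [CR2] is used.

**Borrowed ideas.** Coding rays by their crossings with an equator comes from [B] and [BW]. Our $\tau$ is a spiral as in [CR1, Example 4.2]. As in [CR1], we close up a band of strands by folds, and we prove filling by finding lifts that nearly join the endpoints of consecutive rays. Irrational rotations were brought to this subject in [CR2].

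## 2. Cutting sequences

Write $S=\mathbb C\setminus K$ with $K\subset\mathbb R$ a Cantor set. The components of $\mathbb R\setminus K$ are the *gaps*. The convex hull of $K\cup\{\infty\}$ in $\mathbb H^2$ is an ideal polygon with one side for each gap. Its double is a complete hyperbolic surface of the first kind. We identify the double with $S$, so that the two polygons are the upper and lower *halves* of $S$ and their sides are the gaps.

The lifts of the two halves tile $\mathbb H^2$. Call the lifts of the gaps *walls*. The walls are disjoint and locally finite, and each tile has exactly one wall over each gap. Two walls of a tile share an endpoint only if they lie over the two unbounded gaps.

A *chord* is a geodesic in one half that joins points of two different gaps, or joins $p$ to a point of a bounded gap. One may picture chords as semicircles and vertical half-lines. Two chords in the same half cross exactly when their endpoints are linked in $\mathbb R\cup\{\infty\}$.

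A *meander* is an infinite path of chords that starts at $p$, alternates between the lower and upper halves, and meets bounded gaps infinitely often. Its *cutting sequence* is the sequence of gaps it meets.

**Lemma 2.** *Let $\tilde\mu$ be a lift of a meander $\mu$, starting at $\tilde p\in\partial\mathbb H^2$. The successive walls $W_1,W_2,\dots$ crossed by $\tilde\mu$ cut off nested arcs of $\partial\mathbb H^2$ that shrink to a point $\xi$. The geodesic from $\tilde p$ to $\xi$ projects to a geodesic $\mu^*$ with the same cutting sequence as $\mu$. If $\mu$ is embedded, then $\mu^*$ is a ray. If $\mu$ and $\nu$ are disjoint meanders, then $\mu^*$ and $\nu^*$ do not cross.*

*Proof.* The lift never leaves a tile through the wall by which it entered. So the half-planes beyond $W_1,W_2,\dots$ are nested. By local finiteness they shrink to a point $\xi$, and $\tilde\mu$ converges to $\xi$.

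If $\xi$ were an endpoint of some $W_k$, it would be an endpoint of all later ones, and $\mu$ would eventually meet only unbounded gaps. Also $\tilde p$ is not an endpoint of $W_1$, which lies over a bounded gap. So the geodesic from $\tilde p$ to $\xi$ crosses every $W_k$. Since tiles are convex, it crosses no other wall.

Finally, if lifts of $\mu^*$ and $\nu^*$ cross, their endpoints are linked, so the corresponding lifts of $\mu$ and $\nu$ intersect. This also applies to two distinct lifts of $\mu$. ∎

## 3. The construction

Informally, a band of strands indexed by heights $y$ spirals inward. The strand of height $y$ turns round after $D(y)$ half-turns and comes back at height $1-y$. At the outer end of the band, a fold $\sigma$ sends it in again.

### The return map

Choose $0=c_0<c_1<\dots<c_{n+1}=1$ with $c_1,\dots,c_{n+1}$ linearly independent over $\mathbb Q$. Let $\sigma$ reflect each interval $(c_j,c_{j+1})$ in its midpoint, and put $T(y)=\sigma(1-y)$. Then:

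> $(*)$ For $1\le i\le n$, the orbit $c_i,Tc_i,T^2c_i,\dots$ is defined forever and is dense in $(0,1)$.

For $n=1$ this holds because $T(y)=y+c_1 \bmod 1$.

For general $n$, the map $T$ is an interval exchange that reverses the order of $n+1$ intervals, and $c_1,\dots,c_n$ are the singularities of $T^{-1}$. Then $(*)$ is Keane's theorem ([Ke]; see also [V, §§3–4]). It states that if the permutation is irreducible and the lengths are rationally independent, then no forward orbit of a singularity of $T^{-1}$ reaches a singularity of $T$, and every infinite forward orbit is dense.

Put $\Lambda=\mathbb Zc_1+\dots+\mathbb Zc_{n+1}$ and $Y=\Lambda\cap(0,1]$. The reflections $y\mapsto1-y$ and $y\mapsto c_j+c_{j+1}-y$ preserve $\Lambda$. By linear independence, their fixed points are not in $\Lambda$.

### The depths

Fix $t>0$ with $t\notin\Lambda$, and put
$$D(y)=\left\lceil \frac{t}{\min(y,1-y)}\right\rceil\quad(0<y<1),\qquad D(1)=\infty .$$
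Then $D(y)=D(1-y)\ge1$. The function $D$ is nondecreasing in $|y-\frac12|$ and tends to $\infty$ at $0$ and $1$. Since $t\notin\Lambda$, it is constant near each point of $Y\setminus\{1\}$.

### The chords

Between any two gaps there is another. So we can choose gaps
$$g_1<v<g_3<g_5<\cdots<u<\cdots<g_6<g_4<g_2<h_n<\dots<h_1<g_0,$$
where $g_0$ and $g_1$ are the unbounded gaps. Put $h_0=g_0$ and $h_{n+1}=g_2$.

For $j\ge0$ and $0<y\le1$, choose points $x_j(y)$ as follows. Ties are broken arbitrarily, and do not occur for $y\in Y$.

- $x_0(y)\in h_i$, where $c_i$ is the nearest of $c_0,\dots,c_{n+1}$ to $y$.
- For $j\ge1$, $x_j(y)\in g_j$ if $y<\frac12$, and $x_j(y)\in g_{j+2}$ if $y>\frac12$.
- As $(j,y)$ increases lexicographically, the points with odd $j$ move strictly to the right, and those with even $j$ move strictly to the left.

The order of the gaps makes the third condition compatible with the first two.

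Let "half $j$" mean the upper half if $j$ is even and the lower half if $j$ is odd. For each $y\in Y$, draw the following chords.

- **(A)** From $x_j(y)$ to $x_{j+1}(y)$ in half $j$, for $0\le j<D(y)$.
- **(B)** From $x_j(y)$ to $x_j(1-y)$ in half $j$, for $j=D(y)$, if $y\neq1$.
- **(C)** From $x_0(y)$ to $x_0(\sigma y)$ in the lower half. If $y$ is one of $c_1,\dots,c_{n+1}$, join $x_0(y)$ to $p$ instead.

Each of these joins two different gaps, or joins $p$ to a bounded gap. Each endpoint other than $p$ lies on exactly one upper chord and one lower chord.

**Lemma 3.** *No two of these chords cross.*

*Proof.* The chords (A) in a given half are nested around $u$, by the ordering of the points.

Consider a chord (B), from $x_j(y)$ to $x_j(1-y)$. The endpoints lying between its ends have the form $x_j(y')$ with $y'$ between $y$ and $1-y$. For these $D(y')\le j$. So the only chord in half $j$ that can end at $x_j(y')$ is another chord (B), nested inside the first.

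The chords (C) are mutually unlinked by the definition of $\sigma$. Their finite endpoints lie to the right of the endpoints of all other lower chords. ∎

### The rays

For $y\in Y\setminus\{1\}$, leave $x_0(y)$ through the upper half and follow the chords. The path first makes the *excursion of height $y$*:
$$x_0(y),\,x_1(y),\dots,x_{D(y)}(y),\ x_{D(y)}(1-y),\dots,x_1(1-y),\,x_0(1-y).$$
If $Ty$ is defined, a chord (C) then leads to $x_0(Ty)$, where the next excursion begins.

For $1\le i\le n+1$, let $\mu_i$ be the path that runs from $p$ to $x_0(c_i)$ and then follows the chords. For $i\le n$ it makes the excursions of heights $c_i,Tc_i,T^2c_i,\dots$, and by $(*)$ it never returns to $p$. The path $\mu_{n+1}$ spirals inward forever, with cutting sequence $g_2,g_3,g_4,\dots$.

The chords do not cross, and exactly two meet at each finite endpoint. So the $\mu_i$ are embedded, pairwise disjoint meanders. Put
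$$\gamma_i=\gamma_i^t=\mu_i^*\quad(1\le i\le n),\qquad \tau=\mu_{n+1}^*.$$
Their cutting sequences begin with different gaps. By Lemma 2 they are distinct, pairwise disjoint rays. The ray $\tau$ does not depend on $t$.

## 4. Proof of Theorem 1

### The rays are long, and $\tau$ misses a loop

Let $a$ and $b$ be the disjoint loops obtained by doubling the perpendiculars from $p$ to the gaps $u$ and $v$, respectively. None of our rays meets $u$ or $v$. So each of them crosses $a$ exactly when it passes between gaps on opposite sides of $u$, and similarly for $b$ and $v$.

Thus each chord (A) accounts for a crossing with $a$, and all our rays cross $a$ infinitely often. A loop or short ray crosses $a$ only finitely often, so our rays are long. All the gaps met by $\tau$ lie to the right of $v$, so $\tau$ is disjoint from $b$.

### Each $\gamma_i$ crosses every ray not on the list

Fix a tile $P$ over the lower half, with vertex $\tilde p$ over $p$. Identify $\partial\mathbb H^2\setminus\{\tilde p\}$ with $\mathbb R$ so that the stabilizer of $\tilde p$ acts by integer translations. For $1\le j\le n+1$, let $\xi_j\in\mathbb R$ be the endpoint of the lift $\tilde\mu_j$ that starts in $P$.

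Let $\xi_0$ be the point reached from $P$ by crossing walls over $g_0,g_1,g_2,g_3,\dots$ in turn. The first two crossings go once around the cusp, and the rest follow a lift of $\tau$. Hence $\xi_0=\xi_{n+1}\pm1$.

**Lemma 4.** *For $1\le i\le n$ and $0\le j\le n$, there are lifts of $\gamma_i$ whose two endpoints are arbitrarily close to $\xi_j$ and $\xi_{j+1}$.*

*Proof.* Fix $M$, and let $0\le l\le n+1$. Suppose that $y\in Y$ is close enough to $c_l$. Then the path that leaves $x_0(y)$ through the upper half has the same first $M$ gaps as the sequence defining $\xi_l$, for the following reasons.

- For $l=0$ and $l=n+1$, it is because $D(y)\to\infty$.
- For $1\le l\le n$, only finitely many excursions are involved. The map $T$ is continuous at each $T^kc_l$, and the gaps met by an excursion do not change when its height is slightly perturbed.

By $(*)$, the path $\mu_i$ contains a chord (C) joining $x_0(y)$ to $x_0(\sigma y)$, with $y>c_j$ as close to $c_j$ as we like. Then $\sigma y$ is equally close to $c_{j+1}$. Lift $\mu_i$ so that this chord lies in $P$. In one direction the lift crosses the first $M$ walls leading to $\xi_j$. In the other it crosses the first $M$ walls leading to $\xi_{j+1}$. It never recrosses a wall, so its endpoints lie in the arcs cut off by the two $M$-th walls. By Lemma 2, these arcs shrink to $\xi_j$ and $\xi_{j+1}$ as $M\to\infty$. ∎

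Since $|\xi_0-\xi_{n+1}|=1$, any ray other than $\gamma_1,\dots,\gamma_n,\tau$ has a lift from $\tilde p$ to a point strictly between some $\xi_j$ and $\xi_{j+1}$. By Lemma 4, this lift crosses a lift of $\gamma_i$. This proves part 1.

### Counting orbits

For a long ray $\gamma$ and disjoint loops $\alpha,\beta$, let $w(\gamma;\alpha,\beta)$ be the word that records, in order along $\gamma$, a letter $\mathsf a$ for each crossing with $\alpha$ and a letter $\mathsf b$ for each crossing with $\beta$. This word is determined by the cyclic order of endpoints of lifts. So $w(\phi\gamma;\phi\alpha,\phi\beta)=w(\gamma;\alpha,\beta)$ for every mapping class $\phi$.

There are only countably many loops, since $p$ has countably many lifts. Hence *the rays in one orbit produce only countably many words*. It remains to show that the words $w(\gamma_1^t;a,b)$ are pairwise different.

The chords (C) contribute no letters. The excursion of height $y$ has $2D(y)$ chords (A) and visits $g_1$ exactly once. So it contributes
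$$\mathsf a\,\mathsf b\mathsf b\,\mathsf a^{2D(y)-1}\quad\text{if } y<\tfrac12,\qquad\qquad \mathsf a^{2D(y)-1}\,\mathsf b\mathsf b\,\mathsf a\quad\text{if } y>\tfrac12 .$$
The heights $T^kc_1$ do not depend on $t$. If $t$ is replaced by a larger value, no $D(y)$ decreases, and $D(y)$ strictly increases for all $y$ near $0$. Such heights occur, by $(*)$. So no run of $\mathsf a$'s gets shorter and some run gets longer, and the word changes. This proves part 2.

There are $2^{\aleph_0}$ admissible values of $t$, and only $2^{\aleph_0}$ rays. So there are exactly $2^{\aleph_0}$ orbits of 2-filling rays. ∎

## 5. Supplement: prescribing $\tau$

Rays are topologized by their endpoints in $\mathbb R/\mathbb Z$. Following [CR1], a long ray is *two-side approachable* if it is a limit, from each side, of loops disjoint from it. We obtain [CR1, Theorem 5.1] by moving the example above with a sequence of homeomorphisms.

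**Theorem 5.** *Let $\tau'$ be a two-side approachable long ray and let $n\ge1$. There are long rays $\gamma'_1,\dots,\gamma'_n$ such that $\gamma'_1,\dots,\gamma'_n,\tau'$ satisfy part 1 of Theorem 1.*

*Proof.* **Nested loops around $\tau'$** (compare [CR1, Lemma 4.5]). Let $\ell_k,r_k$ be loops disjoint from $\tau'$ that converge to it from the two sides. Inductively, consider the finite connected graph $X=\{p\}\cup\ell_k\cup r_k\cup R'_{k-1}$ in the sphere, with $R'_0=\emptyset$.

The ray $\tau'$ lies in one face of $X$. Being simple, it meets a small neighbourhood of the cusp only in its initial segment. In particular it cannot accumulate on a loop that it does not cross. Trace the boundary of the face, just inside it, from the corner containing $\tau'$ back to that corner. This gives a simple arc from $p$ to $p$ that separates $\tau'$ from $X\setminus\{p\}$. It is essential, since each side contains a ray. Let $R'_k$ be its geodesic representative.

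After deleting repetitions, the loops $R'_k$ are disjoint from each other and from $\tau'$. Their two orientations converge to $\tau'$ from opposite sides. The sides $\Delta'_k$ of $R'_k$ that do not contain $\tau'$ increase with $k$.

**Nested loops around $\tau$.** Fix $t$. For large $k$ put $\varepsilon=t/k$, so that $\varepsilon\notin\Lambda$ and $D(\varepsilon)=k$. Let $R_k$ be the path of chords that starts in the lower half and has vertices
$$p,\ x_2(\varepsilon),\dots,x_k(\varepsilon),\ x_k(1-\varepsilon),\dots,x_0(1-\varepsilon),\ p .$$
The proof of Lemma 3 applies to its finite chords. Its first chord crosses only the chords $x_1(y)x_2(y)$ with $y<\varepsilon$. Its last chord crosses only the chords (C) with an end $x_0(y)$, where $1-\varepsilon<y<1$.

So the $R_k$ are simple, and disjoint from each other, from $\mu_{n+1}$ and from $b$. They are pairwise non-homotopic, since their cutting sequences differ. Their sides $\Delta_k$ not containing $\mu_{n+1}$ increase and contain $b$. Any given initial part of $\mu_i$, for $i\le n$, lies in $\Delta_k$ for large $k$. Renumber so that $k$ starts at $1$.

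**The homeomorphisms.** The loops $R_1,\dots,R_k$ cut the sphere into discs, each with a Cantor subset of $K$ in its interior, and so do $R'_1,\dots,R'_k$. A homeomorphism between the boundaries of two discs extends to one that matches given Cantor sets in their interiors. So there are orientation-preserving homeomorphisms $f_k$ of $S$ with
$$f_k(\Delta_m)=\Delta'_m\quad(m\le k),\qquad f_{k+1}=f_k\ \text{ on }\Delta_k .$$
Let $\tilde\Delta_k$ be the lift of $\Delta_k$ in which $\tilde\mu_1,\dots,\tilde\mu_n$ begin. Choose lifts $F_k$ of $f_k$ that fix $\tilde p$ and satisfy $F_{k+1}=F_k$ on $\tilde\Delta_k$. They act on $\mathbb R$ by increasing homeomorphisms that commute with integer translations.

We claim that each $\xi_j$ has closed neighbourhoods $I_j^1\supset I_j^2\supset\cdots$ shrinking to it, such that $J_j^m=F_k(I_j^m)$ is independent of $k$ for large $k$, and the intervals $J_j^m$ shrink to a point $\xi'_j$.

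- For $j=0$ or $n+1$, bound $I_j^m$ by the endpoints of the two lifts of $R_m$ issuing from $\tilde p$ on either side of $\xi_j$. Both orientations of $R_m$ begin with the gaps $g_2,\dots,g_m$, so these intervals shrink to $\xi_j$. Their images shrink to the endpoint of a lift of $\tau'$.
- For $1\le j\le n$, let $I_j^m$ be cut off by the $m$-th lift of $b$ that separates $\tilde p$ from $\xi_j$. This lift meets $\tilde\mu_j$, so it lies in $\tilde\Delta_k$ for large $k$. The images are cut off by distinct lifts of $f_1(b)$. Both sequences of intervals shrink, because the lifts of a loop are locally finite.

It follows that $f_k(\tau)\to\tau'$, and that each $f_k(\gamma_i)$ converges to a geodesic $\gamma'_i$. These limits are simple and do not cross one another, since crossing is an open condition. They are distinct, since $I_1^m,\dots,I_{n+1}^m$ are disjoint modulo $\mathbb Z$ for large $m$.

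**Filling.** Let $\delta\tilde\mu_i$ be one of the lifts used in Lemma 4, where $\delta$ is a deck transformation. For large $k$, its chord (C) in $P$ lies in $\tilde\Delta_k$, and so does the part of $\delta\tilde\mu_i$ preceding that chord. Hence $\delta$ preserves $\tilde\Delta_k$, and the deck transformation $F_k\delta F_k^{-1}$ is eventually constant.

The images under $F_k$ of the endpoints of $\delta\tilde\mu_i$ therefore converge to the endpoints of a lift of $\gamma'_i$. If the former endpoints lie in $I_j^m$ and $I_{j+1}^m$, the latter lie in $J_j^m$ and $J_{j+1}^m$. So Lemma 4 holds for $\gamma'_i$ and the points $\xi'_j$. As before, $\gamma'_i$ crosses every ray other than $\gamma'_1,\dots,\gamma'_n,\tau'$. Finally, $\gamma'_i$ is long, because a loop or short ray is disjoint from infinitely many loops. ∎
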